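# Isomorphisms of Chevalley groups over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the isomorphisms between adjoint Chevalley groups of rank at least 2 over arbitrary commutative rings, with no invertibility assumptions, and deduce the automorphism theorem for the other isogeny types. Exactly two non-standard factors occur. One is the special isogeny over a perfect direct factor of the ring. The other exists only in types $A_2,A_3,B_2,B_3,D_4,G_2$, and replaces the addition of the ring by $t+u+dtu$. In types $A_3$, $D_4$ and $G_2$ it gives counterexamples to published standardness theorems.

## 1. Introduction

Rings are commutative with 1. Root systems are reduced, irreducible and of rank at least 2. We identify $B_2=C_2$ and $A_3=D_3$. In simply laced systems all roots are long.

### Previous results

Over fields the isomorphisms are known by work of Steinberg, Humphreys and Borel–Tits; see [St, BT]. Over rings the most general statement is Bunina's [B1, B2]: every automorphism of a Chevalley group or of its elementary subgroup is *standard*, that is, a product of ring, inner, graph and central automorphisms. It assumes $1/2\in R$ in types $A_2,B_l,C_l,F_4$ and $1/6\in R$ in type $G_2$.

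Without these assumptions there are results for particular groups.

- Petechuk treated $\mathrm{SL}_n$ for $n\ge4$ and $\mathrm{Sp}_{2l}$ for $l\geq 3$ [P1, P3]. He found non-standard automorphisms of $\mathrm{SL}_3$ over local rings [P2].
- Bunina–Veryovkin [BVe] and Bunina–Vladykina [BVl] consider $G_2$ with $1/3\in R$, for $R$ local or generated by its units and $2R$.

The recent extensions to isotropic groups [Gv] and twisted groups [BM] assume that 2 is invertible. The thesis [K] also concerns particular types; I have not been able to compare its results with mine.

### The new results

Let $G=G_\Phi$ be the adjoint Chevalley–Demazure scheme and $E(R)$ its elementary subgroup. We use four kinds of maps.

1. A ring homomorphism $f$ induces a map $f_*$.
2. The points of $\mathcal A=\underline{\mathrm{Aut}}(G)=G\rtimes\mathrm{Aut}(\text{Dynkin diagram})$ act on $G$. They are the products of inner and graph automorphisms.
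3. Suppose $\Phi$ has two root lengths, and let $p\in\{2,3\}$ be the ratio of their squares. Over $\mathbb F_p$ there is the special isogeny $\tau:G_\Phi\to G_{\Phi^\vee}$. It sends $x_\alpha(t)$ to $x_{\alpha^\vee}(\pm t)$ for long $\alpha$, and to $x_{\alpha^\vee}(\pm t^p)$ for short $\alpha$. Its composites with the reverse isogeny $\tau'$ are Frobenius maps, so it is bijective over perfect $\mathbb F_p$-algebras.
4. Call $d\in R$ *admissible* if $d^2=0$ and $d(t^2-t)=0$ for all $t\in R$. In particular $2d=0$. Let $R_d$ be the ring with the same underlying set and multiplication as $R$, and with addition
$$t\oplus u=t+u+dtu.$$
Call $\Phi$ *small* if it is one of $A_2,A_3,B_2,B_3,D_4,G_2$. For small $\Phi$ we construct in §3 an isomorphism $\xi_d:G(R)\to G(R_d)$. For every $\Phi$ put $\xi_0=\mathrm{id}$.

Primes refer to a second root system $\Phi'$.

**Theorem A.** Let $R,R'$ be nonzero rings, let $E(R)\le H\le G(R)$ and $E'(R')\le H'\le G'(R')$, and let $\varphi:H\to H'$ be an isomorphism. Then
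$$\varphi=\eta\circ(\xi_d^{-1}\times\tau)\circ f_*\big|_H \tag{1}$$
for a decomposition $R'=R_1\times R_2$, an admissible $d\in R_1$, a ring isomorphism $f:R\to (R_1)_d\times R_2$ and an element $\eta\in\mathcal A'(R')$, such that:

- $R_1=0$ unless $\Phi'=\Phi$, and $d=0$ unless $\Phi$ is small;
- either $R_2=0$, or $\Phi$ has two root lengths, $\Phi'=\Phi^\vee$ and $R_2$ is a perfect $\mathbb F_p$-algebra.

These data are unique. Conversely, all such data define an isomorphism $G(R)\to G'(R')$.

The following is immediate.

**Corollary.**

(a) All automorphisms of $G(R)$ are standard if and only if both conditions hold:

- for $\Phi=B_2,F_4,G_2$, no nonzero direct factor of $R$ is a perfect $\mathbb F_p$-algebra;
- for small $\Phi$, there is no admissible $d\ne0$ with $R_d\cong R$.

(b) $G(R)\cong G'(R')$ if and only if either $\Phi=\Phi'$ and $R\cong R'_d$ for an admissible $d$ (zero unless $\Phi$ is small), or $\{\Phi,\Phi'\}=\{B_l,C_l\}$ and $R\cong R'$ is a perfect $\mathbb F_2$-algebra.

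**Theorem B.** Let $\mathbf G$ be a Chevalley–Demazure scheme of type $\Phi$ and of any isogeny type. Let $H\le\mathbf G(R)$ contain the elementary subgroup, and let $\varphi\in\operatorname{Aut}H$. The induced automorphism of $H/Z(H)\le G(R)$ has the form (1), and it determines $\varphi$ up to a central automorphism. Moreover:

(a) $d=0$ unless $\mathbf G$ is one of
$$\mathrm{SL}_3,\ \mathrm{PGL}_3,\ \mathrm{SO}_5,\ G_2,\ \mathrm{SO}_6,\ \mathrm{PGL}_4,\ \mathrm{SO}_7,\ \mathrm{PSO}_8. \tag{2}$$

(b) If the graph part of $\eta$ preserves the weight lattice of $\mathbf G$, then all factors in (1) lift to $\mathbf G$, and
$$\varphi(g)=\chi(g)\cdot\big(\eta\circ(\xi_d^{-1}\times\tau)\circ f_*\big)(g)$$
for a homomorphism $\chi:H\to Z(\mathbf G(R))$.

(c) The hypothesis of (b) can fail only for half-spin groups, including $\mathrm{SO}_8$. In that case $\varphi$ is induced on the elementary subgroup by the automorphism $\eta\circ f_*$ of the simply connected group.

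Thus all invertibility hypotheses of [B2] are removed. For example, automorphisms are standard over every ring in types $B_l$ $(l\ge4)$ and $C_l$ $(l\ge3)$, and for $\mathrm{Spin}_7$. In type $F_4$ the only additional factor is $\tau$.

The theorems also correct the literature. The example in §3 shows that the main theorems of [B1, B2] fail for adjoint $A_3$ and $D_4$, and that the theorem of [BVl] fails for $G_2$. We use no result of those papers.

The plan of normalizing the elements $x_\alpha(1)$ and then recovering root subgroups as centralizers comes from Bunina's work. Lemma 1(a) is a form of the centralizer theorems of [BMP, Vo]. Gluing by a scheme with at most one point is used in [Gv, BM]. For the deformation viewpoint over complete local rings see [AB].

## 2. Preliminaries

Write $x_\alpha=x_\alpha(1)$, $w_\alpha=x_\alpha x_{-\alpha}^{-1}x_\alpha$ and $\Gamma=E(\mathbb Z)$. Let $\iota:\Gamma\to G(S)$ be the natural map, for any ring $S$. Let $X_\alpha$ be the root subgroups and $U$ the product of the positive ones. For an ideal $I$, let $G(R,I)$ be the congruence subgroup, $E(I)=\langle x_\alpha(I):\alpha\in\Phi\rangle$, and $E(R,I)$ the normal closure of $E(I)$ in $E(R)$. The *level* of $g$ is the ideal generated by the entries of $\operatorname{Ad}g-1$.

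Let $\mathfrak g=\mathfrak t\oplus\bigoplus\mathbb Ze_\alpha$ be the Lie algebra of $G$, and $h_\alpha=[e_\alpha,e_{-\alpha}]$. The simple roots form a basis of the dual of $\mathfrak t$. For long $\alpha$, the element $h_\alpha$ is nonzero over every field. If $I^2=0$, then $G(S,I)=1+\mathfrak g\otimes I$. We write vectors as $v=v_0+\sum v_\lambda e_\lambda$, and recall that
$$x_\alpha(t)h=h-t\alpha(h)e_\alpha,\qquad x_\alpha(t)e_{-\alpha}=e_{-\alpha}+th_\alpha-t^2e_\alpha .$$
Reading the $(\lambda+\beta)$-component of $(x_\beta-1)v$ gives, over any field:

$(*)$ If $x_\beta v=v$ and $(\lambda,\beta)<0$, then $v_\lambda=0$, provided that $\beta$ is long, or that $\Phi\ne G_2$ and $\lambda\neq-\beta$.

For $\alpha$ long and $\beta$ short at angle $135^\circ$,
$$[x_\alpha(t),x_\beta(u)]=x_{\alpha+\beta}(\pm tu)\,x_{\alpha+2\beta}(\pm tu^2). \tag{3}$$
In $G_2$ the simple roots are $a$ (short) and $b$ (long), and for some $n\in\mathbb Z$,
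$$[x_b(t),x_a(u)]=x_{a+b}(\pm tu)\,x_{2a+b}(\pm tu^2)\,x_{3a+b}(\pm tu^3)\,x_{3a+2b}(nt^2u^3). \tag{4}$$

We use the following published results.

- **(F1)** [Va] $E(R,I)$ is normal in $G(R)$ and contains $[E(R),G(R,I)]$. It is generated by the elements $x_{-\alpha}(r)x_\alpha(t)x_{-\alpha}(-r)$ with $t\in I$, $r\in R$.
- **(F2)** [HV] $G(R)/E(R)$ is solvable for finitely generated $R$. Hence it is locally solvable for every $R$.
- **(F3)** [St, BT], with [At] for $B_2(2)$ and $G_2(2)$. For a field $k$, the group $\Sigma(k)=[E(k),E(k)]$ is nonabelian simple, with trivial centralizer and solvable quotient in $G(k)$. Every isomorphism $\Sigma(k)\to\Sigma'(k')$ has one of two forms, where $f:k\cong k'$ and $\eta\in\mathcal A'(k')$. It is *ordinary*, equal to $\eta f_*$ with $\Phi'=\Phi$; or it is *special*, equal to $\eta\tau f_*$ with $\Phi'=\Phi^\vee$ and $k$ perfect of characteristic $p$.
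- **(F4)** [St] $G(\mathbb F_2)$ is presented by the $x_\alpha$, the relations $x_\alpha^2=1$ and the commutator relations.
- **(F5)** Superrigidity [BMS, §16], [Ma]. Every finite-dimensional complex representation of $G_{sc}(\mathbb Z)$ agrees with an algebraic representation of $G_{sc}$ on a subgroup of finite index.

The two cases in (F3) exclude each other, because long and short root elements are not conjugate, by the Bruhat decomposition. We also use the following *agreement principle*: two homomorphisms are equal if they agree on a normal subgroup whose image has trivial centralizer.

**Lemma 1.** Let $\theta$ be a long root and $S$ a ring.

(a) The centralizer of $\{x_\beta:(\beta,\theta)\ge0\}$ in $G(S)$ is $X_\theta(S)$. Its fixed space in $\mathfrak g_k$ is $ke_\theta$ for every field $k$.

(b) Only the identity of $\mathcal A(S)$ fixes $\iota(\Gamma)$ pointwise.

(c) If $(S,\mathfrak n)$ is local and $g\in G(S,\mathfrak n)$ commutes with some lift of each $x_\alpha\in G(S/\mathfrak n)$, then $g=1$.

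*Proof.* (a) Let $v\in\mathfrak g_k$ be fixed, and let $\lambda\ne\theta$ be a root. For $\Phi\ne G_2$, we get $v_\lambda=0$ from $(*)$ with the following $\beta$.

- If $(\lambda,\theta)<0$, take $\beta=\theta$.
- If $(\lambda,\theta)>0$, take $\beta=s_\lambda\theta$.
- If $\lambda\perp\theta$, take $\beta$ acute with $\theta$ and obtuse with $\lambda$. It exists because the roots acute with $\theta$ span the space and are permuted by $s_\lambda$.

In $G_2$ take $\theta=3a+2b$. The long roots $b,3a+b,\theta$ eliminate all $\lambda$ except $a+b$ and $2a+b$. Then $x_a$ gives $2v_{a+b}=0$, and $x_{2a+b}$ gives $3v_{a+b}=0$. The other root is symmetric. In all types $v_0=0$, since it is killed by all $\beta$ with $(\beta,\theta)\ge0$.

Now let $k$ be algebraically closed and let $g\in G(k)$ centralize the given set. For each positive system with highest root $\theta$, the element $g$ centralizes the regular unipotent element $\prod_{\alpha\text{ simple}}x_\alpha$, so it lies in the corresponding $U$. Hence $g=\prod_{(\lambda,\theta)>0}x_\lambda(v_\lambda)$.

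For $\lambda\ne\theta$, commuting with $x_{\theta-\lambda}$ gives $v_\lambda=0$ if $\lambda$ is long, and $pv_\lambda=0$ if it is short. For $\beta\perp\theta$, the element $x_\beta$ acts on the coordinates $v_\lambda$, $\lambda\neq\theta$, as in $\mathfrak g$. For short $\lambda$, the root $\beta=s_\lambda\theta$ gives $v_\lambda=0$ if $p=2$, and $\beta=\pm a$ gives $2v_\lambda=0$ in $G_2$. Thus $g\in X_\theta(k)$.

So the centralizer scheme has the same fibres over $\mathbb Z$ as its flat closed subscheme $X_\theta$. By Nakayama's lemma they are equal.

(b) Over an algebraically closed field, such an automorphism fixes regular unipotent elements in two opposite Borel subgroups. It therefore preserves both, and fixes the pinning. So over $S$ its graph part is trivial, and it lies in $X_\theta(S)\cap X_{-\theta}(S)=1$.

(c) Let $N$ be the level of $g$. Modulo $N\mathfrak n$, the element $g$ is a $\Gamma$-fixed vector of $\mathfrak g\otimes N/N\mathfrak n$, hence zero. So $N=N\mathfrak n$. As $N$ is finitely generated, $N=0$. ∎

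**Lemma 2.** A homomorphism $\rho:E(R)\to G(S)$ with $\rho\iota=\iota$ equals $f_*$ for a ring homomorphism $f:R\to S$.

*Proof.* By Lemma 1, $\rho(x_\alpha(t))=x_\alpha(f(t))$ for long $\alpha$, with $f$ additive and $f(1)=1$. Conjugation by the $w_\beta$ shows that $f$ is independent of $\alpha$. For $\Phi\neq G_2$, formula (3) with $u=1$ extends this to short roots. The commutator formula for two adjacent simple roots then shows that $f$ is multiplicative.

In $G_2$, multiplicativity follows from the long roots. The subgroup $K$ on which $\rho=f_*$ contains $\iota(\Gamma)$ and the long root subgroups. By (4) it contains $x_{a+b}(\pm t)x_{2a+b}(\pm t)$. Since $X_{2a+b}$ commutes with $x_{-b}$, it contains all conjugates of $x_{-b}$ by $X_{a+b}(R)$.

Let $g=x_a(t)$. By Weyl conjugacy, $gx_\beta g^{-1}\in K$ for all long $\beta$, and trivially for $\beta=a$. These $x_\beta$ generate $\Gamma$, by (4) and conjugation by long Weyl elements. So $f_*(g)^{-1}\rho(g)$ centralizes $\iota(\Gamma)$, and $g\in K$. Hence $K=E(R)$. ∎

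## 3. The isomorphisms $\xi_d$

**Lemma 3.** For each group in (2), the reduction $\mathbf G(\mathbb Z/4)\to\mathbf G(\mathbb F_2)$ has a homomorphic section $\sigma$.

The finite groups used here are classical; see [At, Gr]. For such splitting questions see [Sa, Vs].

*Proof.* A semisimple group scheme over $\mathbb Z_2$ or $\mathbb Z/4$ is split if its special fibre is. So $\mathbf G(\mathbb Z_2)$ has the following finite subgroups.

| $\mathbf G$ | Subgroup |
|---|---|
| $\mathrm{SL}_3$ | $\mathrm{GL}_3(\mathbb F_2)$, in Klein's representation over $\mathbb Q(\sqrt{-7})\subset\mathbb Q_2$ |
| $G_2$ | $G_2(2)$, the automorphism group of Coxeter's integral octonions |
| $\mathrm{SO}_5$ | $\{\det(w)w:w\in W(A_5)\}\cong S_6$, on the root lattice $A_5$ |
| $\mathrm{SO}_7$ | $W(E_7)^+\cong\mathrm{Sp}_6(2)$, on the root lattice $E_7$ |
| $\mathrm{PSO}_8$ | $W(E_8)^+/\{\pm1\}\cong\Omega_8^+(2)$, on the root lattice $E_8$ |

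The quadratic form is $(x,x)/2$. Its half-discriminant is 3 for $A_5$ and 1 for $E_7$, and $E_8$ is unimodular of plus type modulo 2. Each subgroup has order $|\mathbf G(\mathbb F_2)|$ and no nontrivial normal 2-subgroup. So it maps isomorphically onto $\mathbf G(\mathbb F_2)$.

For $\mathrm{SO}_6$, let $L=\{x\in\mathbb Z^8:\sum x_i=0\}$ and $v=(1,\dots,1,-7)$. The form $\frac12\sum x_i^2$ induces a regular quadratic form of rank 6 over $\mathbb Z/4$ on $L/(4L+\mathbb Zv)$. It is split, since modulo 2 it has 35 nonzero singular vectors. The alternating group of degree 8 acts on it and maps isomorphically onto $\mathrm{SO}_6(\mathbb F_2)=\Omega_6^+(2)$.

For $\mathrm{PGL}_3$ and $\mathrm{PGL}_4$, take the images of the sections for $\mathrm{SL}_3$ and $\mathrm{SO}_6$. ∎

Fix these sections, and let $d\in R$ be admissible. The ring $B=R/\operatorname{Ann}(d)$ is Boolean, so it is the ring of locally constant $\mathbb F_2$-valued functions on its spectrum. Let $\tilde B$ be the ring of locally constant $\mathbb Z/4$-valued functions. For $t\in R$, let $[t]\in\tilde B$ be the $\{0,1\}$-valued lift of the class of $t$. Define
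$$\pi:R\times_B\tilde B\to R_d,\qquad (t,[t]+2y)\mapsto t+dy\quad(y\in B).$$
Since $[t]+[u]=[t+u]+2[tu]$ and $[t][u]=[tu]$, this is a ring homomorphism. Applying $\sigma$ pointwise gives a section $\mathbf G(B)\to\mathbf G(\tilde B)$. Put
$$\xi_d(g)=\pi_*\big(g,\sigma(\bar g)\big),$$
where $\bar g$ is the image of $g\in\mathbf G(R)$ in $\mathbf G(B)$.

By smoothness, both $\mathbf G(R)$ and $\mathbf G(R_d)$ are extensions of $\mathbf G(R/dR)$ by $\operatorname{Lie}\mathbf G\otimes dR$. The homomorphism $\xi_d$ is the identity on the kernel and on the quotient. So it is an isomorphism.

Return to the adjoint group. Define a cocycle $c^\sigma:\Gamma\to\mathfrak g_{\mathbb F_2}$ by $\sigma(\bar g)=(1+2c^\sigma(g))\iota(g)$. Then $c^\sigma(x_\alpha^2)=e_\alpha$. For any $d\in S$ with $2d=d^2=0$, define the homomorphism
$$\iota_d:\Gamma\to G(S),\qquad \iota_d(g)=(1+d\,c^\sigma(g))\,\iota(g).$$
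For admissible $d$, the definition gives $\xi_d(\iota(g))=(1+dc^\sigma(g))\iota(g)$ in $G(R_d)$. Hence
$$\xi_d\circ\iota_d=\iota. \tag{5}$$

**Example.** We have $(\mathbb Z/4)_2\cong\mathbb F_2[\varepsilon]/(\varepsilon^2)$. So $G(\mathbb Z/4)\cong G(\mathbb F_2[\varepsilon]/(\varepsilon^2))$ for all small $\Phi$.

For automorphisms, let $R=\mathbb Z[\varepsilon]/(4,2\varepsilon,\varepsilon^2)$. This is a local ring with $1/3$, generated by its units, with maximal ideal $\mathfrak m\cong\mathbb F_2^2$. By Lemma 3,
$$G(R)=(\mathfrak g\otimes\mathfrak m)\rtimes\sigma(G(\mathbb F_2)).$$
Interchanging the basis vectors $2$ and $\varepsilon$ of $\mathfrak m$ gives an automorphism that fixes $\sigma(G(\mathbb F_2))$ and sends $x_\alpha(2)$ to $x_\alpha(\varepsilon)$.

Suppose it equals $\eta f_*$, even with $\eta\in\mathcal A(S)$ for some ring $S\supset R$. Then $\eta$ fixes $\sigma(G(\mathbb F_2))$, so $\eta\equiv1\pmod{2S}$ by Lemma 1(b). But then $\eta f_*$ fixes $x_\alpha(2)$, a contradiction. So this automorphism is not standard. In types $A_3$ and $D_4$ it also restricts to a non-standard automorphism of $E(R)=[G(R),G(R)]$.

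## 4. First cohomology of $\Gamma$

Cocycles satisfy $c(gh)=c(g)+g\,c(h)$.

**Lemma 4.** Let $A\to k$ be a homomorphism to a field of characteristic 2, let $r$ lie in its kernel, and let $c:E(A)\to\mathfrak g_k$ be a cocycle. There is $\ell(r)\in k$ with $c(x_\gamma(r))=\ell(r)e_\gamma$ for all roots $\gamma$.

*Proof.* On the kernel of $E(A)\to G(k)$, the map $c$ is an equivariant homomorphism. Lemma 1(a) and Weyl conjugacy give the claim for long roots. For short $\gamma$ put $v^\gamma=c(x_\gamma(r))-\ell(r)e_\gamma$. If $\Phi\neq G_2$, apply $c$ to (3) with $(t,u)=(r,1)$ to get $v^\gamma=0$.

In $G_2$ use (4). Its last factor is a commutator of elements of the kernel, so $v^{a+b}=v^{2a+b}$. By Weyl conjugacy all the $v^\gamma$ are equal. Their common value is fixed by each short $x_\gamma$ and by the long root elements commuting with $X_\gamma$. So it is fixed by $\Gamma$, and vanishes. ∎

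For a cocycle $c:\Gamma\to\mathfrak g_k$ in characteristic 2, define $d(c)\in k$ by $c(x_\gamma^2)=d(c)e_\gamma$. In other characteristics put $d(c)=0$.

**Proposition 5.** Let $k$ be a field and $c:\Gamma\to\mathfrak g_k$ a cocycle.

(a) If $d(c)=0$, then $c$ is a coboundary.

(b) If $d(c)\neq0$, then $\Phi$ is small.

(c) If $d(c)\ne0$ and $c$ comes from a cocycle on $E(A)$ for a surjection $A\to k$, then $k=\mathbb F_2$.

Write $c_\alpha=c(x_\alpha)=c_{\alpha,0}+\sum c_{\alpha,\lambda}e_\lambda$. If $x_\alpha$ and $x_\beta$ commute, then
$$(x_\beta-1)c_\alpha=(x_\alpha-1)c_\beta. \tag{6}$$
Let $\alpha$ be long. The image of $x_\alpha-1$ involves only the weight 0 and weights acute with $\alpha$. Choose $\beta\ne\alpha$ acute with $\alpha$, and read (6) at the weight following $-\alpha$ in its $\beta$-string. That weight is nonzero and not acute with $\alpha$, so
$$c_{\alpha,-\alpha}=0\qquad(\alpha\text{ long}). \tag{7}$$
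In a subsystem of type $A_n$ we write $ij$ for the root $\varepsilon_i-\varepsilon_j$.

### 4.1. Proof in characteristic different from 2

The $w_\alpha^2$ generate a finite 2-group $T_0$ in the torus. Subtracting a coboundary, assume $c(T_0)=0$. Then every $h\in T_0$ that commutes with $x_\alpha$ fixes $c_\alpha$. We first arrange $c_\alpha\in ke_\alpha$ for all $\alpha$.

*Long roots, $\Phi\ne C_l$.* Using $h=w_\alpha^2$ and (7), we see that $c_\alpha$ involves only the weights $0$, $\alpha$ and roots $\lambda\perp\alpha$. Embed $\alpha$ in a long $A_2$. As a module for the corresponding $\mathrm{SL}_3(\mathbb Z)$, the space $\mathfrak g_k$ is the direct sum of $\mathfrak t_k+\sum_{\beta\in A_2}ke_\beta$, trivial root lines, and natural or dual modules spanned by root vectors.

The components of $c$ in trivial summands vanish, since $\mathrm{SL}_3(\mathbb Z)$ is perfect. In a natural summand with basis $v_1,v_2,v_3$, the component of $c_{ij}$ is $n_{ij}v_m$, where $\{i,j,m\}=\{1,2,3\}$. The relation $x_{12}x_{23}=x_{13}x_{23}x_{12}$ gives
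$$n_{12}v_3+n_{23}v_1=n_{13}v_2+n_{23}v_1+n_{12}(v_1+v_2+v_3).$$
So $n_{12}=0$. Other indices and dual summands are symmetric. Thus $c_\alpha\in\mathfrak t_k+ke_\alpha$. The $\mathfrak t$-component of $c$ is now a homomorphism on $\langle x_{12},x_{23}\rangle$, so it vanishes on $x_{13}$. Hence $c_\alpha\in ke_\alpha$ for all long $\alpha$.

*Short roots, $\Phi\ne C_l$.* Let $\gamma$ be short. By (6), $c_\gamma$ is fixed by $x_\alpha$ for all long $\alpha$ with $(\alpha,\gamma)\ge0$. The long roots orthogonal to $\gamma$ span $\gamma^\perp$, so $(*)$ gives $c_\gamma\in\mathfrak t_k+ke_\gamma$. All long roots vanish on $c_{\gamma,0}$, so $p\,c_{\gamma,0}=0$.

This leaves only $G_2$ in characteristic 3. There the $\mathfrak t$-component of $c$ is a homomorphism on $U(\mathbb Z)$, and $[x_a,x_{a+b}]$ is $x_{2a+b}^{\pm2}$ times long root elements. So $2c_{\gamma,0}=0$ as well.

*Type $C_l$, $l\ge2$.* The group $T_0$ commutes with all long root elements. Its fixed space is $\bigoplus_i\mathfrak s_i$, where $\mathfrak s_i\cong\mathfrak{sl}_2$ belongs to $\pm2\varepsilon_i$. Let $\alpha=\pm2\varepsilon_i$ and $j\ne i$. By (6), the $\mathfrak s_j$-component of $c_\alpha$ is fixed by $x_{\pm2\varepsilon_j}$, so it is zero. By (7), $c_\alpha\in kh_\alpha+ke_\alpha$. Subtracting multiples of the coboundaries of the $e_{-\alpha}$, we get $c_\alpha\in ke_\alpha$ for all long $\alpha$.

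For $\gamma=\varepsilon_1+\varepsilon_2$, (6) and $(*)$ now give $c_\gamma\in\langle e_\gamma,e_{2\varepsilon_1},e_{2\varepsilon_2}\rangle$, and similarly for the other short roots. Put $y=x_{-2\varepsilon_2}$. Then $yx_\gamma=x_{\varepsilon_1-\varepsilon_2}^{\pm1}x_{2\varepsilon_1}^{\pm1}x_\gamma y$. Apply $c$ and discard the weights with positive $\varepsilon_1$-coefficient. We find that $(y-1)c_\gamma$ is congruent to a multiple of $e_{-2\varepsilon_2}$. Its $\mathfrak t$-component gives $c_{\gamma,2\varepsilon_2}=0$. By symmetry $c_\gamma\in ke_\gamma$.

*Conclusion.* Subtract the coboundary of an element of $\mathfrak t_k$ to make $c_\alpha=0$ for simple $\alpha$. Put $y=x_{-\alpha}^{-1}$ and $c(y)=ne_{-\alpha}$. The relation $x_\alpha yx_\alpha=yx_\alpha y$ gives $nh_\alpha=0$. So $c$ vanishes on the $x_{\pm\alpha}$ with $\alpha$ simple, and these generate $\Gamma$. ∎

### 4.2. Identities in characteristic 2

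If $\Phi$ is simply laced or $G_2$, put $M=\mathfrak g_k$. Otherwise put $M=\mathfrak g_k/\ker(\operatorname{Lie}\tau)$. This kernel is spanned by the short root vectors and the elements of $\mathfrak t_k$ killed by all long roots.

In all cases the long roots have no common zero on the zero weight space $M_0$ other than 0. If $\Phi\ne G_2$, then:

- the nonzero weights of $M$ are the long roots, and the long simple roots form a basis of $M_0^*$;
- short root elements fix $M_0$;
- for $\lambda\ne-\beta$, the vector $(x_\beta-1)e_\lambda$ equals $e_{s_\beta\lambda}$ if $(\lambda,\beta)<0$, and $0$ otherwise.

Let $c:\Gamma\to M$ be a cocycle with $c(x_\alpha^2)=de_\alpha$ for long $\alpha$. Equations (6) and (7) hold with the same proofs. **In this subsection $\alpha$ is long.** From $(1+x_\alpha)c_\alpha=de_\alpha$ and (7),
$$c_{\alpha,\lambda}=0\ \text{ if }(\lambda,\alpha)<0,\qquad \alpha(c_{\alpha,0})=d. \tag{8}$$
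If $\gamma$ and $\beta=\alpha+\gamma$ are long roots, the $\beta$-coordinate of (6) gives
$$c_{\beta,\gamma}=\beta(c_{\alpha,0}). \tag{9}$$
Let $\delta\perp\alpha$ be a nonzero weight of $M$. The $\delta$-coordinate of the commutation relation between $x_\alpha$ and $x_\delta(t)$ gives
$$t\,\delta(c_{\alpha,0})=t^2c_{\alpha,-\delta}. \tag{10}$$
This holds for $t=1$, and for all $t\in k$ in the situation of Proposition 5(c).

Call such a pair $(\alpha,\delta)$ *linked* if it lies in a long $A_3$, in a $B_2$, or in $G_2$. We claim that
$$c_{\alpha,\pm\delta}=\delta(c_{\alpha,0})=d\qquad\text{for linked pairs.} \tag{11}$$
The first equality is (10). In $B_2$ and $G_2$, the difference $\alpha-\delta$ is twice a root, so the second follows from (8). In $A_3$ take $\alpha=12$ and $\delta=34$. The $43$-coordinate of (6) for the roots $13$ and $42$ gives $c_{13,23}=c_{42,41}$. By (9) this says $(\varepsilon_1-\varepsilon_3)(c_{12,0})=(\varepsilon_4-\varepsilon_2)(c_{12,0})$, that is, $\delta(c_{\alpha,0})=\alpha(c_{\alpha,0})=d$.

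Finally, let $\Phi\ne G_2$. If a root $\beta\perp\alpha$ with $\beta\ne-\delta$ is obtuse with $\delta$, read (6) at $s_\beta\delta$. This gives
$$c_{\alpha,\delta}=0\quad\text{unless }\{\pm\delta\}\text{ is an irreducible component of }\Phi\cap\alpha^\perp. \tag{12}$$

*Proof of Proposition 5(b).* A system that is not small contains $A_4$ (of long roots), $B_4$ or $C_3$. In the first two take the linked pair $(\varepsilon_1-\varepsilon_2,\varepsilon_3-\varepsilon_4)$. In the third take $(2\varepsilon_1,2\varepsilon_2)$. Then (11) and (12) give $d=0$. ∎

*Proof of Proposition 5(c).* If $\Phi\ne A_2$ there is a linked pair, and (10), (11) give $d(t^2-t)=0$ for all $t\in k$.

In $A_2$ let $\beta=\alpha+\gamma$. Take $t\in A$ with nonzero image in $k$, and put $v=c(x_\beta(t))$. From $x_\beta(\pm2t)=[x_\alpha(2),x_\gamma(t)]$ we get $(1+x_\beta(t))v=td\,e_\beta$. Hence $v_{-\alpha}=v_{-\beta}=v_{-\gamma}=0$ and $\beta(v_0)=d$. Commutation of $x_\beta(t)$ with $x_\alpha$ and $x_\gamma$ gives $\alpha(v_0)=tc_{\alpha,-\gamma}$ and $\gamma(v_0)=tc_{\gamma,-\alpha}$. So $d=t(c_{\alpha,-\gamma}+c_{\gamma,-\alpha})$ for all $t\in k^\times$, which forces $k=\mathbb F_2$. ∎

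### 4.3. Proof of Proposition 5(a) in characteristic 2

If $d(c)=0$, then $c$ factors through $G(\mathbb F_2)$ by (F4). In types $B,C,F$, a dimension count gives $\ker(\operatorname{Lie}\tau)=\operatorname{im}(\operatorname{Lie}\tau')$. So this kernel is the module $M$ of the dual root system, transported along $G_{\Phi^\vee}(\mathbb F_2)\cong G(\mathbb F_2)$. It therefore suffices to prove $H^1(G(\mathbb F_2),M)=0$ for every $\Phi$.

Let $c$ be such a cocycle. The identities of §4.2 hold with $d=0$. If $\Phi\ne G_2$, then $x_\alpha$ and $x_\beta$ now commute whenever $(\alpha,\beta)\ge0$. In that case (12) and the first part of (8) also hold for short $\alpha$.

*Step 1: $c_{\alpha,\delta}=0$ for every root $\alpha$ and every nonzero weight $\delta\perp\alpha$.* Let $\Phi\ne G_2$. Inspection of the systems $\Phi\cap\alpha^\perp$ shows that (12) leaves two cases.

- The root $\alpha$ is long and $\Phi$ is $A_3$, $D_l$ or $B_l$. Then the pair is linked, and (11) applies.
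- $\Phi=C_3$ and, up to conjugacy, $\alpha=\varepsilon_1+\varepsilon_2$, $\delta=2\varepsilon_3$. The $\delta$-coordinate of $c$ is a homomorphism on the subgroup of type $C_2$ orthogonal to $\delta$. It vanishes on long root elements, hence on short ones by (3).

In $G_2$, (11) covers long $\alpha$. For short $\alpha$, the zero component of (6) gives $c_{\alpha,-\delta}h_\delta=c_{\delta,-\alpha}h_\alpha=0$.

*Step 2: the Weyl group.* The $w_\alpha$ generate a copy of the Weyl group $W$ in $G(\mathbb F_2)$. As a $W$-module, $M$ is the sum of $M_0$ and the permutation module on the $e_\delta$. The stabilizer of $\delta$ is generated by the $w_\alpha$ with $\alpha\perp\delta$. For these,
$$c(w_\alpha)_\delta=2c_{\alpha,\delta}+c_{-\alpha,\delta}=0.$$
By Shapiro's lemma we may assume $c(W)\subset M_0$. Then $c_{w\alpha}=wc_\alpha+(1-x_{w\alpha})c(w)$ gives
$$c_{w\alpha,w\lambda}=c_{\alpha,\lambda}\qquad\text{for nonzero weights }\lambda\ne\alpha.$$

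*Step 3: acute pairs.* All long $A_2$ subsystems are conjugate. In one of them, with $\beta=\alpha+\gamma$, the ordered pairs at $60^\circ$ form two Weyl orbits, represented by $(\beta,\gamma)$ and $(-\gamma,-\beta)$. By (9) and (8),
$$c_{\beta,\gamma}+c_{-\gamma,-\beta}=\beta(c_{\alpha,0})+\gamma(c_{\alpha,0})=0.$$
So $c_{\alpha,\lambda}$ takes a single value $u$ on pairs of long roots at $60^\circ$.

In types $B,C,F$, the pairs with $\alpha$ short and $\lambda$ long at $45^\circ$ form one orbit, with some value $u'$. If both kinds of pairs occur, then $\Phi\supset B_3$. Reading (6) for $\varepsilon_1$ and $\varepsilon_2-\varepsilon_3$ at the weight $\varepsilon_1+\varepsilon_2$ gives $u=u'$.

Subtracting a multiple of the coboundary of the $W$-fixed vector $\sum_{\lambda\text{ long}}e_\lambda$ makes these values zero. In $G_2$ we also use $\sum_{\lambda\text{ short}}e_\lambda$, to kill the value on the single orbit with $\alpha$ long and $\lambda$ short at $30^\circ$. Now $c_\alpha\in M_0+ke_\alpha$ for every root $\alpha$, except possibly the short roots of $G_2$. Here $e_\alpha=0$ if $\alpha$ is not a weight of $M$.

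*Step 4.* For these $\alpha$, and long $\beta\ne\alpha$ with $(\alpha,\beta)\ge0$, the $\beta$-coordinate of (6) gives $\beta(c_{\alpha,0})=0$. Together with (8), this shows that all long roots kill $c_{\alpha,0}$. So $c_\alpha\in ke_\alpha$. For the short roots of $G_2$ the same conclusion follows from the short root argument of §4.1, since $3\ne0$ in $k$.

Subtract the coboundary of an element of $M_0$ to make $c_\alpha=0$ for simple $\alpha$. Then $x_\alpha c_{-\alpha}=c(w_\alpha)\in M_0$ forces $c_{-\alpha}=0$. So $c=0$. ∎

## 5. Maximal ideals

From now on $\varphi:H\to H'$ is as in Theorem A.

**Lemma 6.** There is a bijection $\mathfrak m\leftrightarrow\mathfrak m'$ between the maximal ideals of $R$ and $R'$ such that $\varphi(H\cap G(R,\mathfrak m))=H'\cap G'(R',\mathfrak m')$.

*Proof.* Fix $\mathfrak m'$. Let $Q$ be the image of $H'$ in $G'(R'/\mathfrak m')$, and $K$ the kernel of $H\to Q$. By symmetry it suffices to show $K=H\cap G(R,\mathfrak m)$ for some maximal $\mathfrak m$. Every nontrivial normal subgroup of $Q$ contains $\Sigma'=\Sigma'(R'/\mathfrak m')$.

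Let $I$ be the largest ideal with $E(R,I)\le K$. Since $Q$ is not locally solvable, $I\ne R$ by (F2). By (F1), the image of $H\cap G(R,I)$ in $Q$ centralizes $\Sigma'$, so it is trivial. Passing to $R/I$, we may assume that the image of $E(R,sR)$ contains $\Sigma'$ for every $s\ne0$. If $st=0$, then $E(R,sR)$ and $E(R,tR)$ commute. So $R$ is a domain. Let $F$ be its fraction field.

Suppose $K\ne1$. If $R$ is finite, then $H/K$ is solvable by (F3), which is false. So $R$ is infinite and $E(R)$ is Zariski dense in $G_F$. Since $G(\bar F)$ is simple, $K$ is dense too. Hence $K$ contains an element $g=unu'$ of the big Bruhat cell, with $u,u'\in U(F)$. The group $L=\langle U(R),gU(R)g^{-1}\rangle$ has nilpotent image in $Q$. Clearing denominators gives $u^{-1}Lu\supset E(sR)$ for some $s\ne0$.

We now use the usual conjugation calculus. By (3), (4) and the commutator formula in $A_2$, each $x_\alpha(t)$ with $t\in r^3R$ is a product of elements $x_\beta(t')$ with $\beta\ne\pm\alpha$ and $t'\in rR$. Their conjugates by $X_{-\alpha}$ are given by the commutator formula. Induction on the number of root factors of $u$ therefore gives $r\ne0$ with $u^{-1}E(rR)u\le E(sR)$. The same decomposition and (F1) give $E(R,r^3R)\le E(rR)$. So $L\supset E(R,r^3R)$, whose image contains $\Sigma'$. This is a contradiction.

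Thus $H\cong Q$. For a maximal ideal $\mathfrak m$, the quotient of $H$ by $H\cap G(R,\mathfrak m)$ is not solvable. So this subgroup is trivial and $\mathfrak m=0$. Hence the original ideal $I$ is maximal, and $K=H\cap G(R,I)$. ∎

For each pair $\mathfrak m\leftrightarrow\mathfrak m'$, the induced isomorphism between the images of $H$ and $H'$ over the residue fields preserves their simple socles. By (F3) and the agreement principle, it is $\eta f_*$ or $\eta\tau f_*$. Call the pair *ordinary* or *special* accordingly. This is symmetric in $\varphi$ and $\varphi^{-1}$.

**Lemma 7.** An element $g\in H$ is trivial in $G(R_{\mathfrak m})$ if and only if $\varphi(g)$ is trivial in $G'(R'_{\mathfrak m'})$.

*Proof.* Suppose $s(\operatorname{Ad}g-1)=0$ with $s\notin\mathfrak m$. Then $g$ commutes with $E(sR)$, which maps onto $E(R/\mathfrak m)$. So $\varphi(g)\in G'(R',\mathfrak m')$ commutes with lifts of all elements of $E'(R'/\mathfrak m')$. Apply Lemma 1(c). The converse is symmetric. ∎

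**Proposition 8.** For a special pair, $R_{\mathfrak m}$ and $R'_{\mathfrak m'}$ are reduced $\mathbb F_p$-algebras.

*Proof.* By symmetry we treat $R_{\mathfrak m}$. Let $(S,\mathfrak n)$ be the local ring $R'_{\mathfrak m'}$, and let $\rho:H\to G'(S)$ be induced by $\varphi$. Composing with an element of $\mathcal A'(S)$, assume $\rho\iota\equiv\tau\iota\pmod{\mathfrak n}$. It suffices to prove two claims.

*Claim 1: $p$ is nilpotent in $R_{\mathfrak m}$.* Otherwise $\Gamma$ embeds in $G(R_{\mathfrak m})$, and $\rho\iota$ is injective by Lemma 7. Its image lies in $G'(C)$ for a Noetherian local subring $C$ dominated by $S$.

Consider the kernels of $\Gamma\to G'(C/\mathfrak q)$ for the finitely many minimal primes $\mathfrak q$. Their intersection is a nilpotent group. Nontrivial normal subgroups of $\Gamma$ are Zariski dense in $G_{\mathbb Q}$, so they are not nilpotent, and any two intersect nontrivially. Hence $\Gamma$ embeds in $G'(F)$, where $F$ is the fraction field of some $C/\mathfrak q$.

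The field $F$ has characteristic 0. Indeed, $U(\mathbb Z)$ is virtually triangularizable over $\bar F$. In positive characteristic it would have a finite index subgroup with torsion derived group, which is false.

We may take $F$ finitely generated, so $F\subset\mathbb C$. Since $\dim G=\dim G'$, (F5) shows that $\Gamma\to G'(\mathbb C)$ agrees with an isomorphism $G_{\mathbb C}\to G'_{\mathbb C}$ on a subgroup of finite index. By the agreement principle they agree on $\Gamma$. So for long $\theta$, the element $\rho(x_\theta)$ is a long root element over $\mathbb C$.

The long root elements together with 1 form a closed subset of the $\mathbb Z$-scheme $G'$. Indeed, they form the image of the proper map $G'\times^{P}X\to G'$, where $X$ is the highest root subgroup and $P$ a Borel subgroup normalizing it. So $\rho(x_\theta)$ reduces modulo $\mathfrak n$ to 1 or to a long root element. But its reduction is the short root element $x_{\theta^\vee}^{\pm1}$, a contradiction.

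*Claim 2: if $s^2=ps=0$ in $R_{\mathfrak m}$, then $s=0$ there.* Multiplying by a unit, assume that $s$ comes from $R$. The elements $\rho(x_\beta(s))$, for $\beta$ short, have a common level $N\subset\mathfrak n$. Modulo $N\mathfrak n$ write them as $1+v^\beta$ with $v^\beta\in\mathfrak g'\otimes N/N\mathfrak n$. By Lemma 7, relations that hold over $R_{\mathfrak m}$ are preserved by $\rho$.

Since $ps=0$, the element $x_\beta(s)$ commutes with all $x_\gamma$ such that $(\gamma,\beta)\ge0$. As $\beta^\vee$ is long, Lemma 1(a) gives $v^\beta=e_{\beta^\vee}\otimes n_\beta$.

Take a long root $\alpha$ obtuse with $\beta$. Since $s^2=0$, we have $[x_\alpha,x_\beta(s)]=x_{\alpha+\beta}(\pm s)$. Hence
$$(x_{\alpha^\vee}^{\pm1}-1)v^\beta=\pm v^{\alpha+\beta}.$$
At the short root $\alpha^\vee+\beta^\vee$, the left side has coordinate $\pm n_\beta$ and the right side has coordinate 0. So $N=N\mathfrak n$ and $N=0$. By Lemma 7, $s=0$ in $R_{\mathfrak m}$. ∎

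## 6. The local form of $\varphi$

The invariant $d(c)\in V$ and Proposition 5(a),(b) extend coordinatewise to cocycles with values in $\mathfrak g\otimes V$, for any $k$-vector space $V$.

**Lemma 9.** Let $(S,\mathfrak n)$ be a henselian local ring, and let $\rho:\Gamma\to G(S)$ be congruent to $\iota$ modulo $\mathfrak n$. After composing $\rho$ with an element of $\mathcal A(S)$ congruent to 1, there is an ideal $D\subset\mathfrak n$ with these properties:

- $\rho\equiv\iota\pmod D$, so that $\rho\equiv(1+c)\iota\pmod{D\mathfrak n}$ for a cocycle $c:\Gamma\to\mathfrak g\otimes D/D\mathfrak n$;
- $D=dS$ for any lift $d$ of $d(c)\in D/D\mathfrak n$.

*Proof.* The scheme $\{\eta\in\mathcal A_S:\eta\rho=\iota\}$ is affine and finitely presented over $S$. By Lemma 1(b), its structure map is a monomorphism. Since $S$ is henselian, the scheme is the disjoint union of a finite $S$-scheme and a scheme with empty closed fibre. A finite monomorphism is a closed immersion, so the finite part is $\operatorname{Spec}S/D$ with $D\subset\mathfrak n$ finitely generated.

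Thus, for $I\subset\mathfrak n$, the maps $\rho$ and $\iota$ are conjugate under $\mathcal A(S/I)$ exactly when $D\subset I$. Lift the conjugating element from $S/D$ to $S$, using smoothness of $\mathcal A$. This gives the first property. Modulo $dS+D\mathfrak n$, the cocycle $c$ is a coboundary by Proposition 5(a). So $D=dS+D\mathfrak n$, and $D=dS$ by Nakayama's lemma. ∎

**Proposition 10.** Let $(S,\mathfrak n)$ be the henselization of $R'_{\mathfrak m'}$. As a map $\Gamma\to G'(S)$, the composite $\varphi\iota$ has the following form, with $\eta\in\mathcal A'(S)$.

(a) For a special pair, $pS=0$ and $\varphi\iota=\eta\tau\iota$.

(b) For an ordinary pair, $\varphi\iota=\eta\iota_d$ with $d\in S$ admissible. If $\Phi$ is not small, then $d=0$, and $\iota_0$ means $\iota$.

*Proof.* Put $k=S/\mathfrak n$. Let $\rho:H\to G'(S)$ be induced by $\varphi$. We may compose it freely with elements of $\mathcal A'(S)$. So assume that its reduction is $\tau\bar f_*$ or $\bar f_*$, for a surjection $\bar f:R\to k$.

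(a) By Proposition 8, $pS=0$ and $pR_{\mathfrak m}=0$. By Lemma 7, $\rho\iota$ factors through $E(\mathbb F_p)$. So $\rho\iota=\rho'\tau\iota$ for some $\rho':E'(\mathbb F_p)\to G'(S)$ that reduces to the inclusion. Apply Lemma 9 to the composite of $\rho'$ with $E'(\mathbb Z)\to E'(\mathbb F_p)$. This composite and the natural map both kill the $x_\alpha^p$. Hence $d(c)=0$ and $D=0$, which proves (a).

(b) Apply Lemma 9 to $\rho\iota$. If $D=0$ we are done. Otherwise $k$ has characteristic 2, $\Phi$ is small by Proposition 5(b), and $D/D\mathfrak n$ is a line with basis $d$. We show that $k=\mathbb F_2$ and $d\mathfrak n=0$.

*The residue field.* By Lemma 2, $\rho\equiv f_*\pmod d$ on $E(R)$, for a ring homomorphism $f:R\to S/dS$. Choose a polynomial ring $A$ over $\mathbb Z$ that surjects onto $R$, and lift $f$ to $\tilde f:A\to S$. Regard $\rho$ as a map on $E(A)$. Then
$$\rho(g)\equiv(1+d\,c_1(g))\,\tilde f_*(g)\pmod{d\mathfrak n}$$
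for a cocycle $c_1:E(A)\to\mathfrak g_k$ with $d(c_1)=1$. By Proposition 5(c), $k=\mathbb F_2$.

*Generators of $\mathfrak n$.* Let $J=\ker(A\to k)$. For $r\in J$, let $\ell(r)\in\{0,1\}$ be given by Lemma 4, and put $F(r)=\tilde f(r)+d\ell(r)\in\mathfrak n$. Then
$$\rho(x_\gamma(r))\in x_\gamma(F(r))\,G(S,d\mathfrak n)\quad\text{for all }\gamma,\qquad F(2)=2+d. \tag{13}$$
Let $\mathfrak a$ be the ideal generated by the $F(r)$. By (13), $\rho(E(R,\mathfrak m))$ is trivial modulo $\mathfrak a+d\mathfrak n$. By (F1), $\rho(H\cap G(R,\mathfrak m))$ commutes with $\rho\iota(\Gamma)$ modulo this ideal, so it is trivial modulo this ideal by Lemma 1(c). But $\varphi(H\cap G(R,\mathfrak m))$ contains $x_\alpha(\mathfrak m')$. Hence $\mathfrak a+d\mathfrak n=\mathfrak n$. In particular $d\in\mathfrak a+d\mathfrak n$, so $d\in\mathfrak a$ and $\mathfrak a=\mathfrak n$.

*The annihilator of $d$.* Let $N$ be any ideal that is generated by finitely many $F(r)$ and contains $2$ and $d$. Work modulo $dN\mathfrak n$. There $G(S,d\mathfrak n)$ has exponent 2 and commutes with $G(S,N)$.

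Let $F(r)$ be one of the generators of $N$. If $\Phi\ne B_2$, choose a base $\alpha,\beta$ of a long $A_2$, and apply $\rho$ to
$$[x_\alpha(2),x_\beta(r)]=x_{\alpha+\beta}(r)^{\pm2}.$$
If $\Phi=B_2$, use (3) instead. It has the additional factor $x_{\alpha+2\beta}(r^2)^{\pm2}$, and $F(r^2)\in N$. The error terms in (13) disappear from commutators and from squares. Comparing $(\alpha+\beta)$-coordinates gives
$$(2+d)F(r)\equiv2F(r)\pmod{dN\mathfrak n}.$$
So $dN=dN\mathfrak n$, and $dN=0$ by Nakayama's lemma. These ideals $N$ exhaust $\mathfrak n$. Hence $d\mathfrak n=0$, and $d$ is admissible.

Now $\rho\iota=(1+dc_1)\iota$ holds exactly. On $\Gamma$ the difference $c_1-c^\sigma$ is a coboundary, by Proposition 5(a). So $\rho\iota$ is conjugate to $\iota_d$. ∎

## 7. Proof of Theorem A

Let $\Lambda=\mathbb Z[z]/(2z,z^2)$ if $\Phi$ is small, and $\Lambda=\mathbb Z[z]/(z)$ otherwise. Define two affine schemes:

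- $Y_1=\mathcal A'\times\operatorname{Spec}\Lambda$ if $\Phi'=\Phi$, and $Y_1=\varnothing$ otherwise;
- $Y_2=\mathcal A'_{\mathbb F_p}$ if $\Phi$ has two root lengths and $\Phi'=\Phi^\vee$, and $Y_2=\varnothing$ otherwise.

Map $Y=Y_1\sqcup Y_2$ to the affine scheme $\operatorname{Hom}(\Gamma,G')$ by $(\eta,d)\mapsto\eta\iota_d$ on $Y_1$ and $\eta\mapsto\eta\tau\iota$ on $Y_2$.

*This map is a monomorphism.* The two images are disjoint, since they are disjoint over fields. On $Y_2$ use Lemma 1(b).

On $Y_1$, suppose $\eta\iota_d=\iota_{d'}$ over some ring, and put $I=(d,d')$. By Lemma 1(b), $\eta\equiv1\pmod I$. So modulo $I^2=(dd')$, the automorphism $\eta$ is conjugation by some $1+y$ with $y\in\mathfrak g\otimes I/I^2$. Since $2I=0$, it fixes $\iota_d(x_\alpha^2)=x_\alpha(2+d)$ modulo $I^2$. Hence $d-d'\in(dd')$. Multiplying by $d$ gives $dd'=0$, so $d=d'$ and $I^2=0$. Now $1+y$ centralizes $\iota(\Gamma)$, and $\eta=1$.

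*Gluing.* Pull $Y$ back along the $R'$-point $\varphi\iota$ of $\operatorname{Hom}(\Gamma,G')$. This gives an affine monomorphism to $\operatorname{Spec}R'$. By Proposition 10 it has a section over the henselization at each maximal ideal, so it is an isomorphism there. By faithful flatness it is an isomorphism over every $R'_{\mathfrak m'}$, hence over $R'$.

We obtain unique data $R'=R_1\times R_2$, $d\in R_1$ and $\eta\in\mathcal A'(R')$ with $pR_2=0$ and
$$\eta^{-1}\varphi\iota=(\iota_d,\tau\iota).$$
The element $d$ is admissible, because it is so in every henselization. The maximal ideals of $R_2$ are special, so $R_2$ is reduced by Proposition 8.

*The ring isomorphism.* Put $R''=(R_1)_d\times R_2$ and
$$\psi=(\xi_d\times\tau')\circ\eta^{-1}\circ\varphi:H\to G(R'').$$
By (5), and since Frobenius fixes $\iota(\Gamma)$, we have $\psi\iota=\iota$. By Lemma 2 and the agreement principle, $\psi=j_*$ for a ring homomorphism $j:R\to R''$. Since $R_2$ is reduced, $\tau'$ is injective on $G'(R_2)$. So $\psi$ and $j$ are injective.

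The group $G(j(R))$ contains $(\xi_d\times\tau')(E'(R'))$. Long root elements of $G'$ show that $j(R)\supset0\times R_2$. For $t\in R_1$, the element $\xi_d(x_\alpha(t))$ is congruent to $x_\alpha(t)$ modulo $d$, and equals $x_\alpha(t)$ if $t\in dR_1$. Hence $j(R)+dR''=R''$ and $dR''\subset j(R)$. So $j$ is an isomorphism.

It follows that $\psi(H)\supset E(R'')$. So for $\alpha$ long and $t\in R_2$, we have $x_\alpha(t)=\tau'(g)$ with $g\in G'(R_2)$. The reduced ring $R_2$ embeds in its perfect closure, and there $g=x_{\alpha^\vee}(\pm t^{1/p})$. Hence $t^{1/p}\in R_2$, and $R_2$ is perfect.

Thus $\tau'^{-1}=\tau\circ\mathrm{Frob}_*^{-1}$ over $R_2$, and (1) holds with $f=(\mathrm{id}\times\mathrm{Frob}^{-1})\circ j$. Uniqueness follows by restricting (1) to $\Gamma$ and using the monomorphism; $f$ is then determined on root elements. The converse holds because each factor is an isomorphism. ∎

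The monomorphism property holds over every ring containing $R'$. So allowing conjugation by points over an overring, as [B2] does, makes no further automorphism of $G(R)$ standard.

## 8. Proof of Theorem B

By Lemma 1(b), $Z(H)$ is the kernel of $H\to G(R)$. So Theorem A applies to $H/Z(H)$. Two automorphisms that agree modulo the centre differ by a central automorphism.

(a) We may assume $\Phi$ small. The groups of small type missing from (2) are $\mathrm{SL}_4$, $\mathrm{Sp}_4$, $\mathrm{Spin}_7$ and the non-adjoint groups of type $D_4$. For each of them, with cocharacter lattice $L$, there is a linked pair of long roots with
$$\alpha^\vee+\delta^\vee\notin2L.$$
In the first three groups any linked pair will do. In $D_4$, the vectors $\frac12(\alpha^\vee+\delta^\vee)$, for pairs of outer simple roots, generate the coweight lattice modulo the coroot lattice. So one of them lies outside $L$.

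Pass to a direct factor of $R_1$ on which the graph part of $\eta$ is constant. There $\eta^{-1}$ lifts to an isomorphism from $\mathbf G$ to a group $\mathbf G_1$ that is also missing from (2). Choose $(\alpha,\delta)$ as above for $\mathbf G_1$. Since $x_\alpha$ and $x_\delta$ commute in $H$, the elements $\iota_d(x_\alpha)$ and $\iota_d(x_\delta)$ have commuting lifts to $\mathbf G_1$.

The commutator of $\mathbf G_1$ factors through a morphism $G\times G\to\mathbf G_1$. On this pair its value is $1+dv$, where
$$v=(x_\delta-1)c^\sigma_\alpha+(x_\alpha-1)c^\sigma_\delta\in\operatorname{Lie}\mathbf G_1\otimes\mathbb F_2.$$
Here $x_\beta-1$ is the map $\mathfrak g\to\operatorname{Lie}\mathbf G_1$ given by the usual formulas. By (11), the toral component of $v$ is
$$c^\sigma_{\alpha,-\delta}\,\delta^\vee+c^\sigma_{\delta,-\alpha}\,\alpha^\vee=\alpha^\vee+\delta^\vee\ne0\quad\text{in }L/2L.$$
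So $dv=0$ forces $d=0$.

(b) The map $f_*$ is defined on $\mathbf G$, and $\eta$ lifts by hypothesis. The map $\xi_d$ lifts by (a) and §3. If $R_2\neq0$, then $\Phi$ is $B_2$, $F_4$ or $G_2$, and $\tau$ is defined on both the adjoint and the simply connected group. The product of the lifts agrees with $\varphi$ modulo the centre. Their ratio is therefore a homomorphism $\chi:H\to Z(\mathbf G(R))$.

(c) Diagram automorphisms preserve all intermediate lattices, except those of half-spin type in $D_{2n}$. For those groups $d=0$ and $R_2=0$. Let $\kappa:E_{sc}(R)\to\mathbf G(R)$ be the natural map. The homomorphisms $\varphi\kappa$ and $\kappa\eta f_*$ agree modulo the centre. They are equal because $E_{sc}(R)$ is perfect in type $D_{2n}$. ∎
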